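\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\def\r{\mathbb{R}}
\def\c{\mathbb{C}}
\def\z{\mathbb{Z}}
\def\ri{{\rm i}}
\def\re{{\rm e}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[A short proof of a uniqueness theorem]{A short proof of the uniqueness theorem for the singly periodic genus-one helicoid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alarc\'on, Ferrer and Mart\'{\i}n characterized the singly periodic genus-one helicoid by its topology, its ends, its total curvature and one rotational symmetry. We give a short proof of their theorem using classical properties of the Weierstrass $\wp$-function. The uniqueness of the solution of the period problem, which the original proof quotes from earlier work, is proved along the way.
\end{abstract}

\maketitle

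\section{Introduction}

On their way to the genus-one helicoid, D. Hoffman, H. Karcher and F. Wei \cite{hkw} constructed a properly embedded minimal surface $\mathcal H_1$ that contains a vertical line and is invariant under a vertical translation. Its quotient is a torus with two helicoidal ends and total curvature $-8\pi$. This surface, the singly periodic genus-one helicoid, is also the starting point of the deformation by which M. Weber, D. Hoffman and M. Wolf \cite{whw} obtained an embedded genus-one helicoid.

The first characterization of $\mathcal H_1$ assumes all of its straight lines. It combines the two-parameter family of Weierstrass data derived in \cite{hkw} with the study of the period problem by L. Ferrer and F. Mart\'{\i}n \cite{fm}.

\begin{theorem}[\cite{hkw,fm}]\label{th:lines}
Suppose that a properly embedded minimal surface contains a vertical line, and that its quotient by a vertical translation is a torus with two helicoidal ends, two parallel horizontal lines and total curvature $-8\pi$. Then the surface is $\mathcal H_1$.
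\end{theorem}

A. Alarc\'on, L. Ferrer and F. Mart\'{\i}n then showed that a single symmetry is enough.

\begin{theorem}[\cite{afm}]\label{th:main}
Let $\widetilde M\subset\r^3$ be a properly embedded minimal surface, invariant under a vertical translation $\mathsf t$ and under the $180^\circ$ rotation about a vertical line $R$. If $\widetilde M/\langle\mathsf t\rangle$ has genus one, two helicoidal ends and total curvature $-8\pi$, then $\widetilde M$ is $\mathcal H_1$, up to a homothety and an isometry of $\r^3$.
\end{theorem}

The proof in \cite{afm} follows the horizontal sections of the surface, locates the branch points of the Gauss map, finds the horizontal lines by a computation on an algebraic model of the torus, and then applies Theorem \ref{th:lines}. The horizontal lines can also be obtained from the normal symmetry established by J. Bernstein and C. Breiner \cite[Section 3]{bb}, who credit the periodic case to Mart\'{\i}n. That route uses the L\'opez--Ros deformation, and it again ends with Theorem \ref{th:lines}.

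The purpose of this paper is to prove Theorem \ref{th:main} directly, without Theorem \ref{th:lines}. We impose the horizontal period condition before using the symmetry. This determines how the rotation acts, and a monotone integral then determines the torus. One real parameter remains. It is fixed by the length of the axis in the quotient, which turns out to be a strictly convex function of that parameter.

Some ingredients come from earlier work. The divisors of the Weierstrass data are those of \cite{hkw,afm}. The comparison of the moduli of the horizontal periods appears in \cite[Section 2]{bb}. The fact that, for surfaces with the lines of $\mathcal H_1$, the horizontal period problem fixes the torus independently of the position of the ends is due to \cite[Section 3]{whw}. There it is proved with flat structures, and the uniqueness of the position of the ends is also treated. What we add is the treatment of the symmetry in Lemmas \ref{lem:roots} and \ref{lem:sym}, and the convexity argument of Lemma \ref{lem:convex}.

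\section{Preliminaries}

The Weierstrass data $(g,\Phi_3)$ of an oriented minimal surface are its stereographically projected Gauss map and its height differential. They give the coordinate functions through
\begin{equation}\label{eq:weier}
d(x_1+\ri x_2)=\tfrac12\left(\overline{\Phi_3/g}-g\,\Phi_3\right),\qquad dx_3={\rm Re}\,\Phi_3 .
\end{equation}
On the surface, $\Phi_3$ vanishes exactly at the zeros and poles of $g$, and to the same order.

Let $M=\widetilde M/\langle\mathsf t\rangle$ be as in Theorem \ref{th:main}. As in \cite{hkw,afm}, our starting point is the following consequence of the structure theory of W. H. Meeks and H. Rosenberg \cite{mr}. The surface $M$ is conformally a torus $T$ minus two points $E_1,E_2$, and $g$ and $\Phi_3$ extend meromorphically to $T$. At a helicoidal end, $g$ is $0$ or $\infty$, and $\Phi_3$ has a simple pole with imaginary residue. The total curvature of $M$ is $-4\pi\deg g$. Since $\mathsf t$ is vertical, $x_1+\ri x_2$ is single valued on $M$, so
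\begin{equation}\label{eq:period}
\overline{\int_\gamma g\,\Phi_3}=\int_\gamma\frac{\Phi_3}{g}\qquad\text{for every closed curve }\gamma\subset M .
\end{equation}

We also need some classical facts on elliptic functions \cite[Chapter XX]{ww}. By Abel's theorem, the zeros and the poles of a meromorphic function on $\c/\Lambda$ have the same sum. Given a point $\omega\in\c/\Lambda$ of order two, put
$$f(u)=\wp(u)-\wp(\omega).$$
This is an even function of degree two, with a double zero at $\omega$ and $f(u)=u^{-2}+O(1)$ at $0$. Its values $0,\alpha,\beta$ at the three points of order two are distinct, and
\begin{equation}\label{eq:ode}
f'^{\,2}=4Q(f),\quad Q(x)=x(x-\alpha)(x-\beta),\qquad f(u)f(u+\omega)=\alpha\beta .
\end{equation}
The polynomial $Q$ determines $\Lambda$ and $f$. Finally, $\zeta$ denotes the Weierstrass zeta function, so that $\zeta'=-\wp$.

\section{Proof of Theorem \ref{th:main}}

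Take $R$ to be the $x_3$-axis, and scale the surface so that the residues of $\Phi_3$ are $\pm\ri$. A loop around an end then has vertical period $\pm2\pi$. Hence $\mathsf t$ has length $2\pi/m$ for some integer $m\geq1$.

The form $\Phi_3$ has two zeros and $\deg g=2$. So two of the four zeros and poles of $g$ lie in $M$, and the other two are simple and lie at the ends. Moreover $g(E_1)\neq g(E_2)$. Otherwise, the residues being opposite, the two ends would spiral with opposite handedness and would intersect. We can therefore label the points so that
$$(g)=\frac{V_1E_2}{V_2E_1},\qquad(\Phi_3)=\frac{V_1V_2}{E_1E_2},\qquad(g\,\Phi_3)=\frac{V_1^2}{E_1^2},\qquad(\Phi_3/g)=\frac{V_2^2}{E_2^2}.$$
Write $T=\c/\Lambda$ with $E_1=0$ and $E_2=a$. By Abel's theorem, $V_1$ is a point $\omega$ of order two and $V_2=\omega+a$. Thus
$$g\,\Phi_3=A\,f(u)\,du,\qquad \Phi_3/g=B\,f(u-a)\,du,\qquad A,B\in\c\setminus\{0\}.$$
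Passing to the coordinate $\lambda u$ multiplies both $A$ and $B$ by $\lambda$, so we may assume $AB>0$.

The forms $f(u)\,du$ and $f(u-a)\,du$ have no residues and have the same periods. These periods are not all zero, because no elliptic function has just one simple pole. By \eqref{eq:period}, each period $P$ satisfies $\overline{AP}=BP$. Hence $|A|=|B|$, so $B=\overline A$, and therefore \emph{all periods of $f\,du$ are real}. After rotating the surface about $R$ we have $A=B=c>0$, that is,
\begin{equation}\label{eq:data}
g\,\Phi_3=c\,f(u)\,du,\qquad \Phi_3/g=c\,f(u-a)\,du,\qquad c^2f(a)=-1 .
\end{equation}
The last equation says that $\Phi_3^2=c^2f(u)f(u-a)\,du^2$ has leading term $-u^{-2}du^2$ at $0$. We are still free to multiply $u$ by a nonzero real number; a negative factor is compensated by a half turn about $R$.

Let $\sigma\subset\c$ be a simple arc joining two roots of $Q$ and avoiding the third. Then $f^{-1}(\sigma)$ is a closed curve, and \eqref{eq:ode} expresses the period of $f\,du$ along it as an integral over $\sigma$. This gives
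\begin{equation}\label{eq:real}
\int_\sigma\frac{x\,dx}{\sqrt{Q(x)}}\in\r .
\end{equation}

\begin{lemma}\label{lem:roots}
Neither $\alpha$ nor $\beta$ is real.
\end{lemma}

\begin{proof}
Suppose that $\alpha$, say, is real. If $\beta$ is not real, let $\sigma$ be the segment from $0$ to $\alpha$. If $\beta$ is real, let $\sigma$ be the segment between the two largest roots of $Q$. In both cases $x\neq0$ and $Q(x)\notin[0,\infty)$ in the interior of $\sigma$. So the imaginary part of $x/\sqrt{Q(x)}$ never vanishes there, which contradicts \eqref{eq:real}.
\end{proof}

The $180^\circ$ rotation about $R$ commutes with $\mathsf t$ and induces an isometry of $M$. This isometry extends to a holomorphic or antiholomorphic automorphism $S$ of $T$.

\begin{lemma}\label{lem:sym}
We have $S(u)=\overline u+a$, $\overline\Lambda=\Lambda$ and $\beta=\overline\alpha$.
\end{lemma}

\begin{proof}
The rotation changes the sign of $x_1+\ri x_2$. By \eqref{eq:weier} and \eqref{eq:data}, $S^*$ changes the sign of the form $\overline{f(u-a)\,du}-f(u)\,du$.

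If $S$ were holomorphic, $S^*$ would change the sign of each of the two terms, so $S$ would fix their poles $0$ and $a$. Then $S(u)=\lambda u$, and the leading term of $f\,du$ at $0$ gives $\lambda=-1$. Thus $a$ would have order two and $f(a)\in\{0,\alpha,\beta\}$. Since $f(a)<0$, this contradicts Lemma \ref{lem:roots}.

Hence $S$ is antiholomorphic and $S^*(f(u-a)\,du)=\overline{f(u)\,du}$. Comparing poles gives $S(u)=\lambda\overline u+a$, and comparing leading terms gives $\lambda=1$. So $\overline\Lambda=\Lambda$ and $f(\overline u)=\overline{f(u)}$. The set $\{\alpha,\beta\}$ is then invariant under conjugation, and $\beta=\overline\alpha$ by Lemma \ref{lem:roots}.
\end{proof}

Multiplying $u$ by a positive number, we arrange that $\{\alpha,\beta\}=\{\re^{\ri\rho},\re^{-\ri\rho}\}$ with $0<\rho<\pi$.

\begin{lemma}\label{lem:torus}
At most one value of $\rho$ is compatible with \eqref{eq:real}.
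\end{lemma}

\begin{proof}
Let $\sigma$ be the arc $x=\re^{\ri\theta}$, $|\theta|\leq\rho$, on which $Q(x)=x^2(2\cos\theta-2\cos\rho)$. Put $k=\sin(\rho/2)$, substitute $\sin(\theta/2)=k\sin\psi$, and write $\Delta=\sqrt{1-k^2\sin^2\psi}$. Up to sign, the integral in \eqref{eq:real} is
$$\ri\int_{-\rho}^{\rho}\frac{\cos\theta\,d\theta}{\sqrt{2\cos\theta-2\cos\rho}}=\ri\int_{-\pi/2}^{\pi/2}\Big(2\Delta-\frac1\Delta\Big)\,d\psi .$$
It must therefore vanish. The last integral is strictly decreasing in $k$, so it vanishes for at most one $k$.
\end{proof}

In terms of complete elliptic integrals, this is the equation $2E(k)=K(k)$ of Euler's figure-eight elastica.

We now know that $\Lambda$ and $f$ are the same for all surfaces in the theorem, and it remains to find $a$. A lattice invariant under conjugation is rectangular or rhombic, and in the rectangular case $\alpha$ and $\beta$ are real. So $\Lambda$ is generated by $p\pm\ri q$ for some $p,q>0$. The point $p\equiv\ri q$ has order two and $f(p)$ is real, so this point is $\omega$. Consequently
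\begin{equation}\label{eq:shift}
f(u+p)=f(u+\ri q)=1/f(u),
\end{equation}
and the zeros and poles of $f$ lie on the lines ${\rm Im}\,u\in q\z$.

For $0<y<q$ the function $f(\ri y)$ is real and has no critical point, so it increases strictly from $-\infty$ to $0$. Since $f(a)<0$ and $f$ is even of degree two, $a\equiv\pm\ri y$ for some such $y$. Replacing $u$ by $-u$ if necessary, we get
$$a=\ri y,\qquad c=c(y):=|f(\ri y)|^{-1/2},\qquad 0<y<q .$$
For every $y\in(0,q)$, let $L_y$ be the simple closed curve $u=s+\ri y/2$, $0\leq s\leq2p$, and define
$$\ell(y)=c(y)\int_0^{2p}|f(s+\ri y/2)|\,ds .$$

\begin{lemma}\label{lem:axis}
The parameter $y$ of the surface satisfies $\ell(y)=2\pi/m$.
\end{lemma}

\begin{proof}
The curve $L_y$ avoids the ends, and $u-\ri y=\overline u$ along it. So $S$ fixes $L_y$ pointwise, and $L_y$ lies on the circle $R/\langle\mathsf t\rangle$, whose length is $2\pi/m$. Since $M$ is embedded, $L_y$ covers this circle exactly once. By \eqref{eq:data}, $\Phi_3^2=c^2|f|^2ds^2$ along $L_y$. Hence $|dx_3|=c\,|f|\,ds$, and the length of $L_y$ is $\ell(y)$.
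\end{proof}

\begin{remark}
By \eqref{eq:weier} and \eqref{eq:data}, $dx_1=dx_3=0$ along the imaginary axis, which the ends cut into two arcs. These arcs are two parallel horizontal lines, so the reduction to Theorem \ref{th:lines} made in \cite{afm} is already complete. The next lemma makes Theorem \ref{th:lines} unnecessary.
\end{remark}

\begin{lemma}\label{lem:convex}
The function $\ell$ is strictly convex on $(0,q)$, is greater than $\pi$, and tends to $2\pi$ as $y\to0$.
\end{lemma}

\begin{proof}
The elliptic function
$$\varphi_y(u)=\ri\,\big(\zeta(u)-\zeta(u-\ri y)-\zeta(\omega)+\zeta(\omega-\ri y)\big)$$
has simple poles at $0$ and $\ri y$, with residues $\ri$ and $-\ri$. It vanishes at $\omega$, and hence at $\omega+\ri y$ by Abel's theorem. Comparing divisors and leading terms at $0$, we obtain
$$\varphi_y(u)^2=c(y)^2f(u)f(u-\ri y).$$
On $L_y$ this gives $\varphi_y=\varepsilon\,c(y)|f|$ with $\varepsilon=\pm1$. As $f\neq0$ there, continuity shows that $\varepsilon$ depends on neither $s$ nor $y$. Thus $\int_{L_y}\varphi_y\,du=\varepsilon\,\ell(y)$.

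On the parallel curve ${\rm Im}\,u=(y+q)/2$ we have $u-\ri y=\overline u+\ri q$, so $|\varphi_y|=c(y)$ by \eqref{eq:shift}. Modulo $2p$, the only pole of $\varphi_y$ between the two curves is $\ri y$. The residue theorem yields
\begin{equation}\label{eq:res}
|\varepsilon\,\ell(y)-2\pi|\leq2p\,c(y).
\end{equation}
Since $c(y)\to0$ as $y\to0$, we conclude that $\varepsilon=1$ and that $\ell(y)\to2\pi$.

Next, \eqref{eq:shift} gives
$$\ell(y)=c(y)\int_0^p\Big(|f|+\frac1{|f|}\Big)(s+\ri y/2)\,ds>2p\,c(y),$$
where the inequality is strict because $|f(\ri y/2)|>|f(\ri q/2)|=1$. Adding this to the inequality $\ell(y)\geq2\pi-2p\,c(y)$ from \eqref{eq:res}, we get $\ell(y)>\pi$.

Finally,
$$\partial_y\varphi_y(u)=\wp(u-\ri y)-\wp(\omega-\ri y)=f(u-\ri y)-\frac1{f(\ri y)} .$$
By Cauchy's theorem, we may keep the path fixed when we differentiate $\ell(y)=\int_{L_y}\varphi_y\,du$. Therefore
$$\ell'(y)=P_0+\frac{2p}{|f(\ri y)|},$$
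where $P_0$ is the period of $f\,du$ corresponding to $2p\in\Lambda$ and does not depend on $y$. The right-hand side is strictly increasing in $y$.
\end{proof}

We can now finish the proof of the theorem. Lemmas \ref{lem:axis} and \ref{lem:convex} give $2\pi/m>\pi$, so $m=1$ and $\ell(y)=2\pi$. A strictly convex function on $(0,q)$ with limit $2\pi$ at $0$ takes the value $2\pi$ at most once. Hence $y$ is uniquely determined, and so are the two forms in \eqref{eq:data}. They determine $(g,\Phi_3)$ up to a common change of sign, which by \eqref{eq:weier} is a reflection in a horizontal plane.

Thus any two surfaces satisfying the hypotheses of Theorem \ref{th:main} differ by a homothety and an isometry. By its construction \cite[Theorems 1--3]{hkw}, $\mathcal H_1$ is one of them, and the theorem follows. \qed

\end{document}
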